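# Comparability of class well-orders is equivalent to elementary transfinite recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over Gödel–Bernays set theory, even without power set, elementary transfinite recursion (ETR) is equivalent to the statement that, of any two class well-orders, one embeds in the other. This answers a question of Hamkins and Woodin. We also answer their question whether forcing preserves ETR: set forcing does, but a tame class forcing that adds no sets can destroy it. Finally, GB + ETR has no minimum transitive model, which answers a question of Williams.

## 1. Introduction

GBC is Gödel–Bernays set theory with global choice. GBC⁻ is its version without power set, with collection and a bijection between $V$ and $\mathrm{Ord}$. For a class well-order $\Lambda$, the principle $\mathrm{ETR}_\Lambda$ says that for every first-order $\varphi$ and class $Z$ there is a class $S\subseteq\Lambda\times V$ with
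$$S_\gamma=\{x:\varphi(x,S{\restriction}\gamma,Z)\}\qquad(\gamma\in\Lambda).$$
ETR asserts this for all $\Lambda$. Consider the following statements.

1. ETR.
2. Every well-founded class relation has a continuous ranking by a class well-order.
3. Of any two class well-orders, one is isomorphic to an initial segment of the other.
4. Of any two class well-orders, one has an order-preserving embedding into the other.

### Previous results

Hamkins and Woodin proved (1)⇒(2)⇒(3)⇒(4) in GBC⁻ and asked whether any of these implications reverse [HW, Question 7]. In second-order arithmetic, the analogues of (3) and (4) are equivalent to $\mathrm{ATR}_0$, by theorems of Friedman (see [Si]) and Friedman–Hirst [FH]. The arithmetical method rests on the $\Pi^1_1$-completeness of well-foundedness. It does not transfer, since well-foundedness of classes is first-order.

The closest reversal I know is due to Frittaion and Genovesi [FG]. They obtain ETR from Mostowski collapses, or bisimulations, of arbitrary well-founded trees. These retain the extensional structure of a tree, rather than just its rank. I know of no earlier proof even that (3) is unprovable in GBC.

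Hamkins and Woodin also proved that countably strategically closed pretame forcing preserves ETR. They asked whether all forcing does, and whether every class well-order of an extension is isomorphic to one of the ground model [HW, Questions 1 and 3]. They left both questions open even for adding a Cohen real to a model of ETR.

Williams [W] proved that GB + $\mathrm{ETR}_{\mathrm{Ord}}$ has a minimum transitive model and that GB + $\Pi^1_1$-comprehension does not. He left GB + ETR as the main open case.

### New results

**Theorem A.** Over GBC⁻, statements (1)–(4) are equivalent.

Thus, over GBC, statement (4) implies the class forcing theorem and Con(ZFC). By Tarski's theorem it also follows that every model of ZFC + $V=\mathrm{HOD}$ has two definable class well-orders, neither of which embeds definably in the other (parameters allowed).

**Theorem B.** Assume GBC⁻ + ETR. Let $\mathbb P$ be a set forcing, or more generally a pretame forcing all of whose antichains are sets. Then $\mathbb P$ preserves ETR, and every class well-order of the extension is isomorphic to one of the ground model.

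**Theorem C.** If GBC + ETR is consistent, then some model of it has a tame class forcing extension, with the same sets, in which ETR fails and some class well-order embeds in no ground-model class well-order. If there is an inaccessible cardinal, the model can be taken transitive.

**Theorem D.** No computably axiomatizable extension of GB + ETR has a minimum transitive model.

### Method

Theorem A has a parallel in the work of Gitman, Hamkins, Holy, Schlicht and Williams [GHHSW, §§5, 8]. Without using class recursion, they translate a class recursion into names $\dot a_\varphi,\dot b_\varphi$. Merely comparing these names, by the atomic forcing relation, then yields the solution.

We translate a recursion into well-orders instead. Two of our devices have analogues in [GHHSW, §12]: ordinal count-down clocks, and ranks computed in set-sized approximations. The main new difficulty is that an arbitrary embedding yields only inequalities. Lemma 3.3 extracts bounds from it, and three applications of that lemma make the local solutions cohere on a club. The agreement relations in Section 4 resemble the "true stages" of computability theory [M].

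Theorems B–D have separate proofs, in Sections 5–7.

## 2. Preliminaries

We work in GBC⁻ through Section 5. A class relation is well-founded iff it has no descending $\omega$-sequence, iff all its restrictions to sets are well-founded. We use induction only for first-order properties with class parameters.

A *ranking* of $\prec$ by $\Lambda$ is a map $\pi$ such that $a\prec b$ implies $\pi(a)<_\Lambda\pi(b)$. It is *continuous* if each $\pi(b)$ is the least strict upper bound of $\{\pi(a):a\prec b\}$. As usual, recursions in ETR may mention the current stage and may run along any well-founded relation [GH].

We use the following known facts.

- **(F1)** Every well-founded class relation has a ranking by a class well-order, and (1)⇒(2)⇒(3)⇒(4) [HW, Theorems 4–6].
- **(F2)** Pretame forcing preserves $\mathrm{ETR}_\Lambda$ for each ground-model $\Lambda$. Countably strategically closed pretame forcing preserves ETR [HW, Main Theorem].
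- **(F3)** Pretame forcing preserves GBC⁻ and satisfies the forcing theorem. Its forcing relation for each formula is first-order definable from the forcing and the class names involved. Over GBC, ${<}\mathrm{Ord}$-distributive forcing is tame, adds no sets and preserves GBC. See [HKS], [GHK], and, for ill-founded models, [GHHSW, §3].

### Coding and local order types

Order the finite sequences of ordinals by maximum, then by length, then lexicographically. Let $\langle\alpha_1,\dots,\alpha_n\rangle$ be the position of a sequence in this order. This code is strictly increasing in each entry.

Call $\beta$ *closed* if it is a limit ordinal above $\omega$ that is closed under coding. The closed ordinals form a club. For closed $\beta$, a code is below $\beta$ iff all its entries are.

In Sections 2–4, the fields of all class orders are coded as classes of ordinals. The symbol $<$ without a subscript is the usual order of ordinals. For a class well-order $A$, let $|A|_\beta$ be the order type of $A\cap\beta$. For $a\in A\cap\beta$, let $|a|_\beta$ be the position of $a$ in $A\cap\beta$. At closed $\beta$, the operation $|\cdot|_\beta$ commutes with sums and products. Here $A\cdot W$ means $W$ copies of $A$.

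Let $\mathrm{Ord}^\Theta$ be the class of formal Cantor normal forms
$$\mathrm{Ord}^{\theta_1}\alpha_1+\dots+\mathrm{Ord}^{\theta_n}\alpha_n
\qquad(\theta_1>_\Theta\dots>_\Theta\theta_n,\quad \alpha_j>0),$$
ordered as usual. Its restriction to a closed $\beta$ has type $\beta^{|\Theta|_\beta}$, with the term $\mathrm{Ord}^\theta$ in position $\beta^{|\theta|_\beta}$. In particular, it is a class well-order. All exponentiation is ordinal exponentiation.

A class is *stationary* if it meets every club class. "For almost all $\beta\in E$" means for all $\beta\in E$ in some club class. We intersect only finitely many club classes at a time.

### Kernels

A *kernel* of a well-founded relation $\lhd$ is a subclass $K$ of its underlying class such that
$$x\in K\iff\text{there is no }y\in K\text{ with }y\lhd x.$$
Kernels are unique, and every well-founded set relation has one.

**Lemma 2.1.** Suppose that whenever $\Gamma$ is a class well-order with field $\mathrm{Ord}$, every relation ${\lhd}\subseteq{<_\Gamma}$ has a kernel. Then ETR holds.

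*Proof.* Fix a nonempty $\Lambda$ and a formula $\varphi(x,X,Z)$ whose only free set variable is $x$. Write $\varphi$ using only the connective $\downarrow$ ("neither … nor") and the quantifier $\neg\exists y$, with $X$ occurring only in atomic formulas $u\in X$.

Take a node $\top$ with no predecessors. Also take nodes $(\gamma,\psi,a)$, where $\gamma\in\Lambda$, $\psi$ is a subformula of $\varphi\downarrow\varphi$, and $a$ assigns values to the free variables of $\psi$. Assignments are tacitly restricted to the relevant variables. The predecessors of $(\gamma,\psi,a)$ are:

- $(\gamma,\psi_1,a)$ and $(\gamma,\psi_2,a)$, if $\psi$ is $\psi_1\downarrow\psi_2$;
- all $(\gamma,\chi,a[y\mapsto b])$, if $\psi$ is $\neg\exists y\,\chi$;
- $(\delta,\varphi\downarrow\varphi,x\mapsto b)$, if $\psi$ is $u\in X$ and $a(u)=(\delta,b)$ with $\delta<_\Lambda\gamma$;
- none, if $\psi$ is atomic, does not involve $X$, and is true under $a$;
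- $\top$, in the remaining atomic cases.

Put $\top$ first, and order the other nodes by $\gamma$, then by the length of $\psi$, then by the global well-order. This well-order contains the predecessor relation. Identifying the nodes with ordinals, we obtain a kernel $K$.

Put $S_\gamma=\{b:(\gamma,\varphi,x\mapsto b)\in K\}$. Induction on the finitely many subformulas shows that $(\gamma,\psi,a)\in K$ iff $\psi$ holds under $a$ with $X=S{\restriction}\gamma$. So $S$ solves the recursion. ∎

## 3. Extracting bounds from an embedding

Fix a class well-order $\Gamma$.

**Lemma 3.1.** Let $\prec$ be a well-founded relation on a class of ordinals, and let $\rho_\beta$ be the ordinal rank function of its restriction to $\beta$. There are uniformly definable class well-orders $L(a)$ such that, for closed $\beta>a$,
$$\beta^{\rho_\beta(a)}\le |L(a)|_\beta\le\beta^{\rho_\beta(a)+1}+1.$$

*Proof.* Let $L(a)$ be the Kleene–Brouwer order on the well-founded tree of sequences
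$$(\langle\eta_1,a_1\rangle,\dots,\langle\eta_n,a_n\rangle),\qquad n\ge0,\quad a\succ a_1\succ\dots\succ a_n,$$
where the $\eta_j$ are arbitrary ordinals. Write $\tau(a)=|L(a)|_\beta$ and $\rho=\rho_\beta$. Then
$$\tau(a)=\Big(\sum_{\langle\eta,b\rangle<\beta,\ b\prec a}\tau(b)\Big)+1.$$

Argue by induction on $\rho(a)$. Each $b\prec a$ below $\beta$ occurs along an increasing $\beta$-sequence of indices. So $\tau(a)\ge\tau(b)\cdot\beta\ge\beta^{\rho(b)+1}$. Taking the supremum, and noting $\tau(a)\ge1$, gives the lower bound.

For the upper bound, each summand is at most $\beta^{\rho(a)}+1$. So the sum is at most $\beta^{\rho(a)}\cdot2\cdot\beta=\beta^{\rho(a)+1}$. ∎

A *test* consists of a class $P\subseteq\mathrm{Ord}$, a transitive relation "$q$ extends $p$" on $P$, and a *height* function $h:P\to\mathrm{Ord}$.

Let $\beta$ be closed, with $h[P\cap\beta]\subseteq\beta$. The test *recognizes* a set $Q\subseteq P\cap\beta$ *at* $\beta$ if there is a function
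$$e:(P\cap\beta)\setminus Q\to|\Gamma|_\beta+1$$
such that the following hold, with $p,q$ ranging over $P\cap\beta$.

- **(R1)** If $p\in Q$, the heights of its extensions in $Q$ are unbounded in $\beta$.
- **(R2)** If $p\notin Q$, every extension $q$ of $p$ is outside $Q$ and has $e(q)\le e(p)$. The heights of those with $e(q)=e(p)$ are bounded below $\beta$.

Given a test and a class well-order $\Theta$, the *clock*, define a well-founded relation on $P\times\Theta$ by
$$\langle q,\theta'\rangle\prec\langle p,\theta\rangle\iff
q\text{ extends }p,\quad\theta'<_\Theta\theta,\quad\text{and}\quad\theta'<h(q).$$
The last condition treats $\theta'$ as an ordinal. A node of small height therefore has access to only a small part of the clock.

**Lemma 3.2.** Suppose the test recognizes $Q$ at $\beta$, and $|\Theta|_\zeta<\beta$ for all $\zeta<\beta$. For $p\in P\cap\beta$ and $\theta\in\Theta\cap\beta$:

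- if $p\in Q$, then $\rho_\beta(p,\theta)=|\theta|_\beta$;
- if $p\notin Q$, then $\rho_\beta(p,\theta)<\beta\cdot(|\Gamma|_\beta+1)$.

*Proof.* Clearly $\rho_\beta(p,\theta)\le|\theta|_\beta$. Suppose $p\in Q$, and let $\theta'<_\Theta\theta$ with $\theta'<\beta$. By (R1), some $q\in Q$ has $\langle q,\theta'\rangle\prec\langle p,\theta\rangle$. Equality follows by induction on $|\theta|_\beta$.

For $p\notin Q$, we prove $\rho_\beta(p,\theta)<\beta\cdot(e(p)+1)$ for all $\theta$, by induction on $e(p)$. Let $\zeta<\beta$ exceed the heights of all extensions $q$ of $p$ with $e(q)=e(p)$. For such $q$ and for $\theta'\in\Theta\cap\zeta$, we claim that
$$\rho_\beta(q,\theta')\le\beta\cdot e(p)+|\theta'|_\zeta.$$

Use a side induction on $|\theta'|_\zeta$. If $\langle q',\theta''\rangle$ is a predecessor, then $q'$ extends $p$. If $e(q')<e(p)$, the predecessor has rank below $\beta\cdot e(p)$ by the main induction. Otherwise $\theta''<h(q')<\zeta$, and the side induction applies. This proves the claim.

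The same two cases, applied to predecessors of $\langle p,\theta\rangle$, give
$$\rho_\beta(p,\theta)\le\beta\cdot e(p)+|\Theta|_\zeta<\beta\cdot(e(p)+1).\qquad∎$$

The next lemma is the only place where comparability enters the proof of Theorem A.

**Lemma 3.3.** Assume (4). Suppose we are given:

- a test $P$;
- class well-orders $I$ and $W$, where $W$ is nonempty and has no greatest element;
- class functions $i:P\to I$ and $v:P\to W$;
- a stationary class $E$ and a class function $\beta\mapsto Q_\beta$ such that, for each $\beta\in E$, the test recognizes $Q_\beta$ at $\beta$ and $v[Q_\beta]$ is cofinal in $W\cap\beta$.

Write $w^+$ for the successor of $w$ in $W$. There is a class function $F:W\to I$ such that, for almost all $\beta\in E$ and every $w\in W\cap\beta$, some $p\in Q_\beta$ satisfies
$$v(p)>_Ww\qquad\text{and}\qquad F(w)\le_I i(p)\le_I F(w^+).$$

*Proof.* Well-order $P$ first by $i(p)$ and then by the ordinal $p$. Use the clock
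$$\Theta=\mathrm{Ord}\cdot(\Gamma+1)+(2+P+1)\cdot W.$$
Let $\theta_w$ be the first point of the $w$-th copy of $2+P+1$. Apply Lemma 3.1 to the clocked relation, and put
$$A=\sum_{p\in P}L(\langle p,\theta_{v(p)}\rangle),\qquad B=\mathrm{Ord}^\Theta.$$
Call the $p$-th summand of $A$ *block $p$*.

Consider those $\beta\in E$ that contain the first element of $W$ and are closed under $v$, $w\mapsto w^+$, $w\mapsto\theta_w$ and $\zeta\mapsto|\Theta|_\zeta$. Almost all $\beta\in E$ are of this kind. For $w\in W\cap\beta$, put $t_w=|\theta_w|_\beta$. Then
$$t_w\ge\beta\cdot(|\Gamma|_\beta+1),\qquad
t_{w^+}=t_w+2+|P|_\beta+1,\qquad
\sup_wt_w=|\Theta|_\beta.$$

Lemmas 3.1 and 3.2 have two consequences.

**(a)** We have $|B|_\beta\le|A|_\beta$. Indeed, for $p\in Q_\beta$, block $p$ has local type at least $\beta^{t_{v(p)}}$. These ordinals have supremum $\beta^{|\Theta|_\beta}$.

**(b)** Fix $w\in W\cap\beta$. The blocks $p<\beta$ with $p\notin Q_\beta$ or $v(p)\le_Ww$ together have local type at most
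$$\beta^{t_w+2}\cdot|P|_\beta\le\beta^{t_w+2+|P|_\beta}<\beta^{t_{w^+}}.$$

There is no embedding of $A+1$ into $B$. Otherwise, by stationarity, one of our $\beta$ would be closed under it, contradicting (a). By (4), $B$ embeds into $A+1$. Since $B$ has no greatest element, we get an embedding $f:B\to A$. Define $F(w)=i(p)$, where $f(\mathrm{Ord}^{\theta_w})$ lies in block $p$.

Now let $\beta$ also be closed under $f$, and let $w\in W\cap\beta$. The interval $[\mathrm{Ord}^{\theta_w},\mathrm{Ord}^{\theta_{w^+}})$ of $B\cap\beta$ has type $\beta^{t_{w^+}}$. Its image lies in $A\cap\beta$, in blocks $p$ with $F(w)\le_Ii(p)\le_IF(w^+)$. By (b), one of these blocks has $p\in Q_\beta$ and $v(p)>_Ww$. ∎

## 4. Proof of Theorem A

Fix a class well-order $\Gamma$ with field $\mathrm{Ord}$ and a relation ${\lhd}\subseteq{<_\Gamma}$. By (F1) and Lemma 2.1, it suffices to obtain a kernel of $\lhd$ from (4).

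### Local kernels

Let $K_\xi\subseteq\xi$ be the kernel of the restriction of $\lhd$ to $\xi$. The map $\xi\mapsto K_\xi$ is a class, since each value is given by a set recursion. Write $\xi\sqsubseteq_\gamma\eta$ if $\xi\le\eta$ and $K_\xi,K_\eta$ agree at every $x<\xi$ with $x\le_\Gamma\gamma$. These relations are transitive, and they shrink as $\gamma$ increases in $\Gamma$.

Fix a closed $\beta$. An *error* of $\xi<\beta$ is an $x<\xi$ at which $K_\xi$ and $K_\beta$ disagree. For $x\in\beta\setminus K_\beta$, let $y(x)$ be the least $y\in K_\beta$ with $y\lhd x$.

**Lemma 4.1.** If $x$ is the $\Gamma$-least error of $\xi$, then $x\in K_\xi\setminus K_\beta$. Moreover, $y(x)$ is an error of every $\xi'$ such that $y(x)<\xi'<\beta$ and $x\in K_{\xi'}$.

*Proof.* If $x\notin K_\xi$, some $y\lhd x$ lies in $K_\xi$. By minimality of $x$ it lies in $K_\beta$. Then $x\notin K_\beta$, so $x$ is not an error. For the second assertion, $x\in K_{\xi'}$ implies $y(x)\notin K_{\xi'}$. ∎

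For $\gamma<\beta$, put $C_\gamma=\{\xi<\beta:\xi\sqsubseteq_\gamma\beta\}$. Define
$$J_\beta=\{\gamma<\beta:C_\gamma\text{ is unbounded in }\beta\},\qquad
D_\beta=\beta\cap\bigcap_{\gamma\in J_\beta}C_\gamma.$$
The set $J_\beta$ is an initial segment of $\Gamma\cap\beta$. Thus $D_\beta$ consists of the $\xi<\beta$ with no error in $J_\beta$. In particular, $0\in D_\beta$. Call $\beta$ *reflecting* if $D_\beta$ is unbounded in $\beta$.

**Lemma 4.2.**

(a) Each $C_\gamma$, and hence $D_\beta$, is a closed subset of $\beta$.

(b) If $\beta$ is reflecting, then $D_\beta=\{\xi<\beta:K_\xi=K_\beta\cap\xi\}$.

(c) If $\beta$ is not reflecting, put $\lambda_\beta=\max D_\beta$ and
$$u_\beta(\gamma)=\min\big(C_\gamma\setminus(\lambda_\beta+1)\big)\qquad(\gamma\in J_\beta).$$
Then $u_\beta$ is weakly increasing along $\Gamma$, and its range is unbounded in $\beta$. There is no $\eta<\beta$ with $J_\beta\cap\eta\ne\emptyset$ and $u_\beta[J_\beta\cap\eta]\subseteq\eta$.

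*Proof.* (a) Suppose a limit point $\eta<\beta$ of $C_\gamma$ has least error $x\le_\Gamma\gamma$. Then $x\in K_\eta\setminus K_\beta$. Choose $\xi\in C_\gamma$ with $x<\xi<\eta$. Since $x\notin K_\xi$, some $y\lhd x$ lies in $K_\xi$, and hence in $K_\beta$. By minimality of $x$, also $y\in K_\eta$. This contradicts $x\in K_\eta$.

(b) It suffices to show $J_\beta=\beta$. Otherwise let $\gamma$ be $\Gamma$-least in $\beta\setminus J_\beta$. If $\xi\in D_\beta\setminus C_\gamma$, then $\gamma$ is the least error of $\xi$. Now $y(\gamma)$ lies in $J_\beta$, so it is not an error of $\xi$. Lemma 4.1 gives $\xi\le y(\gamma)$. Thus $D_\beta\setminus C_\gamma$ is bounded and $C_\gamma$ is unbounded, a contradiction.

(c) Monotonicity is clear, and $J_\beta\neq\emptyset$ because $D_\beta\ne\beta$. By monotonicity and (a), if $\emptyset\ne X\subseteq J_\beta$ and $\sup u_\beta[X]<\beta$, then
$$\sup u_\beta[X]\in C_\gamma\quad\text{for all }\gamma\in X.$$
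If the range were bounded, taking $X=J_\beta$ would give an element of $D_\beta$ above $\lambda_\beta$.

Finally, suppose $\eta$ is as in the last assertion. Take $X=J_\beta\cap\eta$ and $\eta'=\sup u_\beta[X]\le\eta$. Every $x\in J_\beta\cap\eta'$ belongs to $X$, so $\eta'\in C_x$ and $x$ is not an error of $\eta'$. Hence $\eta'\in D_\beta$, although $\eta'>\lambda_\beta$. ∎

### Two tests

The *first test* has $P=\mathrm{Ord}$ and $h(\xi)=\xi$. Here $\xi'$ extends $\xi$ if $\xi\le\xi'$ and $K_\xi=K_{\xi'}\cap\xi$.

The *second test* consists of the triples $\langle\lambda,\gamma,\xi\rangle$ such that $\lambda$ is the greatest ordinal below $\xi$ with $\lambda\sqsubseteq_\gamma\xi$. The height of this triple is $\xi$. A triple $\langle\lambda',\gamma',\xi'\rangle$ extends it if
$$\lambda'=\lambda,\qquad\gamma\le_\Gamma\gamma',\qquad\xi\sqsubseteq_\gamma\xi'.$$

Both extension relations are transitive. Neither test depends on $\beta$.

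**Lemma 4.3.** If $\beta$ is reflecting, the first test recognizes $D_\beta$ at $\beta$. Otherwise the second test recognizes at $\beta$ the set
$$Q_\beta=\{\langle\lambda_\beta,\gamma,u_\beta(\gamma)\rangle:\gamma\in J_\beta\}.$$

*Proof.* For the first test, (R1) follows from Lemma 4.2(b). For $\xi\notin D_\beta$, let $e(\xi)$ be the position in $\Gamma\cap\beta$ of its least error $x$. Every extension retains this error. By Lemma 4.1, extensions above $y(x)$ have a smaller error. This proves (R2).

For the second test, note that if $\xi\in C_\gamma$, then $\langle\lambda,\gamma,\xi\rangle$ belongs to the test iff $\lambda<\xi$ are consecutive elements of $C_\gamma$. So $Q_\beta$ is a subset of the test. If $\gamma\le_\Gamma\gamma'$ lie in $J_\beta$, then $u_\beta(\gamma)\le u_\beta(\gamma')$ both lie in $C_\gamma$. Hence $u_\beta(\gamma)\sqsubseteq_\gamma u_\beta(\gamma')$. With Lemma 4.2(c), this gives (R1).

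For (R2), let $p=\langle\lambda,\gamma,\xi\rangle<\beta$ be a node outside $Q_\beta$.

*Case 1: $\xi\notin C_\gamma$.* The least error $x$ of $\xi$ satisfies $x\le_\Gamma\gamma$. Let $e(p)$ be its position in $\Gamma\cap\beta$. Every extension $q$ retains the error $x$. So $q$ is outside $Q_\beta$, falls under Case 1, and has $e(q)\le e(p)$. The inequality is strict when $h(q)>y(x)$.

*Case 2: $\xi\in C_\gamma$.* Put $e(p)=|\Gamma|_\beta$. We use that $C_{\gamma'}\subseteq D_\beta$ whenever $\gamma'\in\beta\setminus J_\beta$.

First, $\lambda\ne\lambda_\beta$. Otherwise $\xi\notin D_\beta$, so $\gamma\in J_\beta$ and $p\in Q_\beta$. Thus no extension of $p$ lies in $Q_\beta$. Trivially none has a larger value of $e$.

Let $\langle\lambda,\gamma',\xi'\rangle$ be an extension with the same value of $e$. Then $\lambda,\xi'$ are consecutive in $C_{\gamma'}$. There are three possibilities.

- If $\gamma'\notin J_\beta$, then $\xi'\in D_\beta$, so $\xi'\le\lambda_\beta$.
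- If $\gamma'\in J_\beta$ and $\lambda<\lambda_\beta$, then $\lambda_\beta\in C_{\gamma'}$, so again $\xi'\le\lambda_\beta$.
- If $\lambda>\lambda_\beta$, fix $\delta\in J_\beta$ with $\lambda\notin C_\delta$, depending only on $p$. Then $\gamma'<_\Gamma\delta$. So $C_\delta\subseteq C_{\gamma'}$, and $\xi'\le\min(C_\delta\setminus\lambda)<\beta$.

Thus these heights are bounded below $\beta$. ∎

### Completion of the proof

Assume (4). Suppose, towards a contradiction, that the class $E$ of closed non-reflecting ordinals is stationary.

**Step 1: making $J_\beta$ independent of $\beta$.** Apply Lemma 3.3 to the second test, with
$$I=\Gamma,\quad i(\lambda,\gamma,\xi)=\gamma,\qquad W=\mathrm{Ord},\quad v(\lambda,\gamma,\xi)=\xi.$$
The cofinality hypothesis holds by Lemma 4.2(c). We obtain $F:\mathrm{Ord}\to\Gamma$. Put
$$J=\{\gamma:\exists w\ \gamma\le_\Gamma F(w)\}.$$

We claim that $J\cap\beta=J_\beta$ for almost all $\beta\in E$. Take $\beta$ satisfying the conclusion of Lemma 3.3 and closed under the map sending $\gamma\in J$ to its least witness $w$.

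If $\gamma\in J\cap\beta$, then $\gamma\le_\Gamma F(w)\le_\Gamma i(p)$ for some $w<\beta$ and $p\in Q_\beta$. So $\gamma\in J_\beta$.

Conversely, let $\gamma\in J_\beta$ and $w=u_\beta(\gamma)$. There is $\gamma'\in J_\beta$ with $u_\beta(\gamma')>w$ and $\gamma'\le_\Gamma F(w+1)$. Monotonicity gives $\gamma<_\Gamma\gamma'$, so $\gamma\in J$.

Intersect $E$ with a club so that $J\cap\beta=J_\beta$ throughout $E$. Each such $J_\beta$ is nonempty and has no $\Gamma$-greatest element, by Lemma 4.2(c). The same is therefore true of $J$.

**Step 2: bounding $u_\beta$.** Apply Lemma 3.3 to the same test, now with
$$I=\mathrm{Ord},\quad i(\lambda,\gamma,\xi)=\xi,\qquad W=(J,<_\Gamma),\quad v(\lambda,\gamma,\xi)=\gamma.$$
When $\gamma\notin J$, let $v$ take the first element of $J$ as its value. We obtain $F':J\to\mathrm{Ord}$. By monotonicity of $u_\beta$, for almost all $\beta\in E$,
$$u_\beta(\gamma)\le F'(\gamma^+)\qquad\text{for all }\gamma\in J_\beta.$$
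Choose an ordinal $\eta$ that meets $J$ and is closed under $\gamma\mapsto F'(\gamma^+)$. Then choose such a $\beta$ above $\eta$. This contradicts the last assertion of Lemma 4.2(c).

Hence the reflecting ordinals contain a club.

**Step 3: coherence.** Apply Lemma 3.3 to the first test on the reflecting ordinals, with $I=W=\mathrm{Ord}$ and with $i,v$ the identity. We obtain $F''$ and a club $C$ of reflecting ordinals such that, for $\beta\in C$ and $w<\beta$, the set $D_\beta$ meets the interval $(w,F''(w+1)]$. We may assume that every member of $C$ is closed under $F''$.

If $\alpha<\beta$ lie in $C$, then $\alpha$ is a limit point of $D_\beta$. By Lemma 4.2(a) and (b), $K_\alpha=K_\beta\cap\alpha$. Put $K=\bigcup_{\beta\in C}K_\beta$. Then $K\cap\beta=K_\beta$ for unboundedly many $\beta$, so $K$ is a kernel of $\lhd$. This proves Theorem A. ∎

## 5. Proof of Theorem B

Work below a condition forcing that $\dot\Gamma$ well-orders a class of ordinals. Consider the pairs $(p,\tau)$, where $\tau$ is a set name and $p$ forces that $\tau$ is in the field of $\dot\Gamma$. Relate pairs with the same condition by
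$$(p,\sigma)\prec(p,\tau)\iff p\Vdash\sigma<_{\dot\Gamma}\tau.$$
This relation is well-founded. A descending sequence would have a single condition $p$, which would force a descending sequence in $\dot\Gamma$. By (F1), it has a continuous ranking $\rho$ by a ground-model class well-order $\Lambda$. Ranks below are compared in $\Lambda$.

**Claim 1.** If $q\le p$ and $q\Vdash\sigma\le_{\dot\Gamma}\tau$, then $\rho(p,\sigma)\le\rho(q,\tau)$ whenever both are defined.

Use induction on $\rho(p,\sigma)$. If $(p,\sigma')\prec(p,\sigma)$, then
$$\rho(p,\sigma')\le\rho(q,\sigma')<\rho(q,\tau).$$
Continuity gives the claim.

**Claim 2.** If $\rho(p,\tau)$ is defined and $\rho(q,\tau)\ge\lambda$ for densely many $q\le p$, then $\rho(p,\tau)\ge\lambda$.

Use induction on $\lambda$, simultaneously for all pairs. Fix $\mu<\lambda$. By continuity, densely many $q\le p$ have a name $\sigma$ with $q\Vdash\sigma<_{\dot\Gamma}\tau$ and $\rho(q,\sigma)\ge\mu$. By Claim 1, we may strengthen $q$ and take $\sigma$ to be the check name of an ordinal $\alpha_q$.

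Using global choice, take a maximal antichain $A$ below $p$ consisting of such conditions. It is a set, so we may form the mixed name
$$\sigma^*=\{(\check\xi,q):q\in A,\ \xi<\alpha_q\}.$$
Each $q\in A$ forces $\sigma^*=\check\alpha_q$. Hence $p\Vdash\sigma^*<_{\dot\Gamma}\tau$.

By Claim 1, $\rho(r,\sigma^*)\ge\mu$ for every $r$ below a member of $A$. The induction hypothesis gives $\rho(p,\sigma^*)\ge\mu$, and so $\rho(p,\tau)>\mu$. This proves the claim.

Call $q$ *stable for* $\tau$ if $\rho(r,\tau)=\rho(q,\tau)$ for all $r\le q$. Whenever $\rho(p,\tau)$ is defined, some $q\le p$ is stable for $\tau$. Otherwise Claim 1 would give $\rho(r,\tau)\ge\rho(p,\tau)+1$ for densely many $r\le p$, contradicting Claim 2.

Let $G$ be generic and $\Gamma=\dot\Gamma^G$. For $\alpha\in\Gamma$, put $\pi(\alpha)=\rho(q,\check\alpha)$, where $q\in G$ is stable for $\check\alpha$. This is well-defined. If $\alpha<_\Gamma\alpha'$, some $q\in G$ forces this and is stable for both names. So $\pi$ embeds $\Gamma$ into $\Lambda$.

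By (F2), $\mathrm{ETR}_\Lambda$ holds in the extension. Any recursion along $\Gamma$ can be carried out along $\Lambda$, doing nothing outside the range of $\pi$. Thus ETR holds. A recursion along $\Lambda$ also collapses the range of $\pi$ onto an initial segment of $\Lambda$. That segment is $\Lambda$ itself or the class of predecessors of a point, so it belongs to the ground model. ∎

## 6. Proof of Theorem C

We build a model of ETR containing a stationary class that is nonstationary in a larger model. We then shoot a club through its complement. The passage to a submodel generated by truth predicates resembles [GHHSW, §13]. Club shooting in class theory is studied in [GHK].

### The ground model

A *jump* of a class $X$ is a class $(\{0\}\times S)\cup(\{1\}\times K)$ with the following properties.

- $S$ is a truth predicate for $(V,\in,X)$.
- $K$ is a kernel of the disjoint union of all well-founded relations on $V$ that are definable with set parameters according to $S$. The union is indexed by the definitions.

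Being a jump of $X$ is a first-order property. ETR implies that every class has a jump. A *tower of length* $N\le\omega$ is a class $T\subseteq N\times V$ such that $T_{n+1}$ is a jump of $T_n$ whenever $n+1<N$.

Fix a countable model $(M,\mathcal Y)$ of GBC + ETR with a tower $T\in\mathcal Y$ such that $T_0$ is a global well-order of type $\mathrm{Ord}$ and the length $N$ exceeds every standard integer. Such a model exists by compactness, since GBC + ETR provides towers of each standard finite length. If $\kappa$ is inaccessible, we may instead collapse a countable elementary submodel of $(V_\kappa,V_{\kappa+1})$ and take $N=\omega$.

Let $\mathcal X$ consist of the classes definable with set parameters in $(M,\in,T_n)$ for some standard $n$. Since $T_n$ is definable from $T_{n+1}$, we have $(M,\mathcal X)\models\mathrm{GBC}$. A well-founded relation definable from $T_n$ has a kernel definable from $T_{n+1}$. By Lemma 2.1, $(M,\mathcal X)\models\mathrm{ETR}$.

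From now on, sequences, formulas and elementarity are understood inside $(M,\mathcal Y)$, which has truth predicates for class structures. Write $\preccurlyeq$ for elementarity and $\preccurlyeq_k$ for $\Sigma_k$-elementarity.

### A stationary class

A *tower structure of height* $\xi$ is a structure $\mathfrak a=(V_\xi,\in,t)$ such that $\xi>\omega$ is a limit ordinal, $t_0=T_0\cap V_\xi$, and $\mathfrak a$ satisfies "$t$ is a tower of length $N$". Write $\mathfrak a|\eta$ for its restriction to $V_\eta$.

Let $U$ be the class of triples $p=(\lambda,k,\mathfrak a)$ such that:

- $k<\omega$, and $\mathfrak a$ is a tower structure whose height $h(p)$ satisfies $\omega<\lambda<h(p)$;
- no $\eta\in(\lambda,h(p))$ has $\mathfrak a|\eta\preccurlyeq_k\mathfrak a$.

Say that $q=(\lambda',k',\mathfrak a')$ *extends* $p$ if $\lambda'=\lambda$, $k'>k$, $h(q)>h(p)$ and $\mathfrak a\preccurlyeq_k\mathfrak a'$. This relation is transitive.

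Let $B$ be the class of ordinals $\sup_jh(p_j)$, where $(p_j)_{j<\omega}$ is a sequence in $U$ and each $p_{j+1}$ extends $p_j$. Both $U$ and $B$ are definable from $T_0$ and $N$, so they belong to $\mathcal X$.

**Lemma 6.1.** Some club $H\in\mathcal Y$ is disjoint from $B$.

*Proof.* Let $H$ be the class of limit points of the club
$$\{\beta:(V_\beta,\in,T\cap V_\beta)\preccurlyeq(V,\in,T)\}.$$

For $\beta\in H$, the only tower structure $(V_\beta,\in,t)$ is the one with $t=T\cap V_\beta$. Indeed, suppose inductively that $t_n=T_n\cap V_\beta$ and $n+1<N$. The truth components of $t_{n+1}$ and $T_{n+1}\cap V_\beta$ both equal the satisfaction relation of $(V_\beta,\in,t_n)$. Their second components are then kernels of the same relation. By elementarity, that relation is the restriction of a well-founded class relation. So the kernels agree.

Suppose a sequence $(\lambda,k_j,\mathfrak a_j)$ witnesses $\beta\in B$, and let $\mathfrak b=\bigcup_j\mathfrak a_j$. The elementary chain argument gives $\mathfrak a_j\preccurlyeq_{k_j}\mathfrak b$. The $k_j$ are unbounded, so $\mathfrak b$ is a tower structure of height $\beta$.

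If also $\beta\in H$, uniqueness gives $\eta\in(\lambda,\beta)$ with $\mathfrak b|\eta\preccurlyeq\mathfrak b$. For large $j$, $\eta$ is below the height of $\mathfrak a_j$ and $\mathfrak a_j|\eta\preccurlyeq_{k_j}\mathfrak a_j$. This contradicts the definition of $U$. ∎

**Lemma 6.2.** $B$ meets every club in $\mathcal X$.

*Proof.* Let $C$ be a club definable from $T_n$ and a parameter in $V_\lambda$, where $\lambda>\omega$. Take a tower structure $\mathfrak b=(V_\beta,\in,t)$ of least height $\beta>\lambda$ such that:

- $\mathfrak b$ satisfies ZFC in the language with the predicate $t$;
- $(V_\beta,\in,t_n)\preccurlyeq(V,\in,T_n)$.

Such structures exist at all heights in $H$ above $\lambda$. By elementarity, $C\cap\beta$ is unbounded in $\beta$, so $\beta\in C$. By minimality, no $\eta\in(\lambda,\beta)$ has $\mathfrak b|\eta\preccurlyeq\mathfrak b$.

By reflection in $\mathfrak b$, for each $k$ there is a least $\xi_k\in(\lambda,\beta)$ with $\mathfrak b|\xi_k\preccurlyeq_k\mathfrak b$. The $\xi_k$ are weakly increasing. The restriction of $\mathfrak b$ to their supremum is fully elementary, so that supremum is $\beta$.

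For large $k$, we have $(\lambda,k,\mathfrak b|\xi_k)\in U$. A subsequence with strictly increasing heights witnesses $\beta\in B$. ∎

### Derivations

A *derivation along* a class well-order $\Lambda$ is a solution of the recursion
$$Z_\sigma=\Big\{p\in U:\text{all extensions of }p\text{ of sufficiently large height lie in }\bigcup_{\sigma'<_\Lambda\sigma}Z_{\sigma'}\Big\}.$$
It is *exhaustive* if its union is $U$. In that case let $\sigma(p)$ be the first stage containing $p$. Let $F(p)$ be the least ordinal such that every extension $q$ of $p$ with $h(q)>F(p)$ has $\sigma(q)<_\Lambda\sigma(p)$. Call $F$ the *modulus* of the derivation.

The next two observations hold in any model of GBC with sets $M$ whose classes include $\mathcal X$.

**(i) No modulus belongs to $\mathcal X$.** The limit ordinals $\beta$ with $F[U\cap V_\beta]\subseteq\beta$ form a club definable from $F$ and $U$. This club misses $B$: a sequence witnessing $\beta\in B$ would lie in $V_\beta$ and have a subsequence on which $\sigma$ strictly decreases. Now apply Lemma 6.2.

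**(ii) Clubs avoiding $B$ make derivations exhaustive.** Let $C$ be a club disjoint from $B$. Put $q\prec_Cp$ if $q$ extends $p$ and $C$ meets $(h(p),h(q)]$. This relation is well-founded, since the heights of a descending sequence would have supremum in $B\cap C$.

Every sufficiently high extension of $p$ is $\prec_C p$. So if $\pi$ ranks $\prec_C$ by $\Lambda$, induction gives $p\in Z_{\pi(p)}$ for any derivation along $\Lambda$. Any such derivation is therefore exhaustive.

### The extension

Let $\mathbb P\in\mathcal X$ consist of the empty set and the closed sets of ordinals that have a maximum and are disjoint from $B$. Order it by end-extension.

In $(M,\mathcal Y)$, the conditions with maximum in $H$ form a dense subclass in which every set-length descending sequence has a lower bound. So $\mathbb P$ is ${<}\mathrm{Ord}$-distributive and countably strategically closed there. Distributivity passes down to $(M,\mathcal X)$. By (F3), $\mathbb P$ is tame and adds no sets over either model.

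Let $G$ be generic over $(M,\mathcal Y)$, and hence over $(M,\mathcal X)$. Then $(M,\mathcal X[G])\subseteq(M,\mathcal Y[G])$ are models of GBC. The larger one satisfies ETR by (F2).

The class $C=\bigcup G$ is a club disjoint from $B$. By (F1), $\mathcal X[G]$ contains a class well-order $\Gamma$ and a ranking of $\prec_C$ by $\Gamma$.

*The order $\Gamma$ embeds in no class well-order $\Lambda\in\mathcal X$.* Otherwise $\prec_C$ would be ranked by $\Lambda$. The derivation along $\Lambda$ exists in $\mathcal X$ by ETR, and it would be exhaustive by (ii). Its modulus would lie in $\mathcal X$, contradicting (i).

*ETR fails in $(M,\mathcal X[G])$.* Otherwise this model has an exhaustive derivation, along $\Gamma$. The model $(M,\mathcal Y)$ also has an exhaustive derivation, by (ii) applied to $H$. In $(M,\mathcal Y[G])$ the two underlying well-orders are comparable. By induction, the derivations agree along the comparison. Thus they have the same modulus $F$, and $F\in\mathcal X[G]\cap\mathcal Y$.

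Take a name $\dot F\in\mathcal X$ for $F$. Some $c\in G$ forces $\dot F=\check F$ over $(M,\mathcal Y)$. Hence
$$F=\{x:c\Vdash\check x\in\dot F\}.$$
This forcing relation is first-order definable from $\mathbb P$ and $\dot F$. So $F\in\mathcal X$, contradicting (i). ∎

By Theorem A, this extension contains two class well-orders neither of which embeds in the other.

## 7. Proof of Theorem D

A transitive model $(M,\mathcal X)$ of a theory $T$ is *minimum* if $M\subseteq M'$ and $\mathcal X\subseteq\mathcal X'$ for every transitive model $(M',\mathcal X')$ of $T$. The *height* of $(M,\mathcal X)$ is $M\cap\mathrm{Ord}$. We work in ZFC and apply Rosser's trick to Shoenfield trees.

Let $T\supseteq\mathrm{GB}+\mathrm{ETR}$ be computably axiomatizable. Add set constants $c_0,c_1,\dots$, class constants, and Henkin axioms. For each sentence $\varphi$ of the original language, the complete consistent extensions of $T+\varphi$ with these axioms are the branches of a binary tree $H_\varphi$. This tree is computable uniformly in $\varphi$.

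For an ordinal $\beta$, consider the tree of pairs $(s,r)$ of a common finite length $n$ such that:

- $s\in H_\varphi$ and $r:n\to\beta$;
- $r(i)<r(j)$ whenever $i,j<n$ and $s$ affirms $c_i\in c_j$.

Let $S_\varphi(\beta)$ be its Kleene–Brouwer order. Then
$$S_\varphi(\beta)\text{ is ill-founded}\iff T+\varphi\text{ has a transitive model of height}\le\beta.\tag{$*$}$$
Indeed, a branch gives a Henkin model whose sets are ranked by $\beta$, and we collapse it. Conversely, a countable elementary submodel of a transitive model, together with the rank function, gives a branch.

Suppose $T$ has a minimum transitive model, of height $\alpha$. Then $\alpha$ is the least height of any transitive model of $T$. Every transitive model of $T$ of height $\alpha$ interprets the definable class $S_\varphi(\mathrm{Ord})$ as $S_\varphi(\alpha)$.

Each such model regards this class as a well-order. Otherwise, since the field is definably well-orderable, the model would contain a descending $\omega$-sequence. That sequence would lie in some $S_\varphi(\beta)$ with $\beta<\alpha$, contradicting $(*)$.

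By the diagonal lemma, choose $\varphi$ such that GB proves
$$\varphi\iff\text{some class embeds }S_\varphi(\mathrm{Ord})\text{ into }S_{\neg\varphi}(\mathrm{Ord}).$$
Put $A=S_\varphi(\alpha)$ and $B=S_{\neg\varphi}(\alpha)$. The recursion comparing two well-orders uses no choice. So the minimum model contains an embedding $A\to B$ or an embedding $B+1\to A$. That embedding belongs to every transitive model of $T$ of height $\alpha$.

In the first case, all these models satisfy $\varphi$. By $(*)$, $A$ is ill-founded and $B$ is well-founded. This is impossible, since $A$ embeds into $B$.

In the second case, all these models satisfy $\neg\varphi$, since none can embed $B+1$ into $B$. By $(*)$, $B$ is ill-founded and $A$ is well-founded. This is impossible, since $B$ embeds into $A$. ∎
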